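\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Maximal Submanifolds in the Pseudo-Hyperbolic Space]
{Optimal Regularity at Infinity of Maximal Submanifolds\\
in the Pseudo-Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seppi, Smith, and Toulisse solved the asymptotic Plateau problem for maximal
$p$-dimensional submanifolds of $\H^{p,q}$. We determine the regularity of
these submanifolds up to infinity. Near a smooth spacelike piece of the
boundary, they are smooth if $p$ is even, and smooth with an additional
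logarithmic variable if $p$ is odd. If the smooth boundary has lightlike tangent
directions, the optimal regularity is $C^{1,1/2}$ in the anti-de Sitter space
and is Lipschitz in every higher codimension. For $p=3$ and a smooth spacelike
boundary, only the totally geodesic submanifolds are $C^4$ up to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Complete maximal submanifolds of the pseudo-hyperbolic space $\H^{p,q}$ are a
basic tool in Teichm\"uller theory and in the study of Anosov representations.
The problem of finding one with a prescribed boundary at infinity was solved by
Bonsante and Schlenker \cite{BS} in the anti-de Sitter case $q=1$ and by
Labourie, Toulisse, and Wolf \cite{LTW} for $p=2$. Seppi, Smith, and Toulisse
\cite{SST} proved existence and uniqueness for all $p$ and $q$. They also
showed that {\it the second fundamental form is in $L^s$, for all $s>p-1$, if
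the boundary is spacelike and $C^{3,\alpha}$.}

In the hyperbolic space, the existence theorem of Anderson \cite{Anderson} was
followed by a regularity theory at infinity, due to Hardt and Lin \cite{HL},
Lin \cite{Lin1,Lin2}, Tonegawa \cite{Tonegawa}, and Han and Jiang \cite{HJ}.
In this paper, we answer the corresponding question in $\H^{p,q}$: {\it how
regular is a complete maximal submanifold up to its asymptotic boundary?}

Let $p\ge2$, $q\ge1$, and $n=p-1$. In a half-space chart, the metric of
$\H^{p,q}$ is
$$t^{-2}\big(|dx|^2+dt^2-|dz|^2\big),\qquad x\in\R^n,\ t>0,\ z\in\R^q,$$
and infinity is $\{t=0\}$. Write $y=(x,t)$. We denote by $B_r'$ the ball in
$\R^n$ and by $B_r^+$ the half-ball in $\R^p_+=\{t>0\}$, both of radius $r$ and
centered at the origin. Let $M$ be a connected complete maximal spacelike
submanifold of dimension $p$. Any point of its asymptotic boundary $\Lambda$ is
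the origin of a chart in which all of $M$ is the graph of a map
$u:\R^p_+\to\R^q$; see Section \ref{sec-Setup}. This map satisfies $|Du|<1$, in
the operator norm, and
\begin{align}
\label{eq-main}
\cN(u):=t\,g^{ij}(Du)u_{ij}-p\,u_t&=0\quad\text{in }\R^p_+,\\
\label{eq-bdry}
u&=\varphi\quad\text{on }\{t=0\},
\end{align}
where $(g^{ij})$ is the inverse of $g_{ij}=\delta_{ij}-u_i\cdot u_j$, and the
graph of $\varphi$ is the part of $\Lambda$ in the chart. We call $u$ a {\it
complete solution} if its graph over $\R^p_+$ is a complete maximal spacelike
submanifold. The map $\varphi$ is always $1$-Lipschitz. The boundary is {\it
spacelike} where $|D\varphi|<1$, and has a {\it lightlike} tangent direction
where $|D\varphi|=1$.

Our first two results concern spacelike boundaries.

\begin{theorem}\label{thm-finite}
Let $u$ be a complete solution with $\varphi\in C^{k,\alpha}(B_R')$ and
$|D\varphi|<1$ in $B_R'$, for some integer $k\ge1$ and $\alpha\in(0,1)$. Assume
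that $p$ is even or that $k\le p$. Then, for any $r\in(0,R)$,
$u\in C^{k,\alpha}(\bar B_r^+)$ and $|Du|<1$ in $\bar B_r^+$. Moreover,
$u_t=0$ on $B_R'$.
\end{theorem}

\begin{theorem}\label{thm-smooth}
Let $p$ be odd and $u$ be a complete solution with
$\varphi\in C^\infty(B_R')$ and $|D\varphi|<1$ in $B_R'$. Then, for any
$r\in(0,R)$, there is a smooth map $U$ such that
$$u(x,t)=U(x,t,t^p\log t)\quad\text{in }B_r^+.$$
Moreover, $u$ is smooth up to $B_R'$ if and only if the coefficient of
$t^{p+1}\log t$ in its expansion vanishes on $B_R'$.
\end{theorem}

For odd $p$ and finite $k>p$, Theorem \ref{thm-expansion} gives an expansion
with a remainder of the full order $k+\alpha$.

A smooth asymptotic boundary need not be spacelike. At a lightlike point, the
coefficients $g^{ij}$ blow up, and the answer depends on the codimension.

\begin{theorem}\label{thm-null}
{\rm(i)} Let $q=1$ and $u$ be a complete solution with
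$\varphi\in C^{k,\alpha}(B_R')$, for some $k\in\{1,2\}$ and $\alpha\in(0,1]$.
Then, $u_t=0$ on $B_R'$ and, for any $r\in(0,R)$,
$$u\in C^{1,\beta}(\bar B_r^+),\qquad\beta=\frac{k+\alpha-1}{k+\alpha+1}.$$
In particular, $u\in C^{1,1/2}(\bar B_r^+)$ if $\varphi$ is smooth.

{\rm(ii)} The exponent $\beta$ is optimal for all $p$, $k$, and $\alpha$. The
exponent $1/2$ is optimal even for real analytic $\varphi$.

{\rm(iii)} For any $p\ge2$ and $q\ge2$, there is a complete solution with real
analytic $\varphi$ which is not $C^1$ up to $\{t=0\}$.
\end{theorem}

In the lowest odd dimension, the logarithm in Theorem \ref{thm-smooth} is
present except in the trivial case.

\begin{theorem}\label{thm-rigid}
Let $M$ be a complete maximal $3$-dimensional submanifold of $\H^{3,q}$ with a
smooth spacelike asymptotic boundary. If $M$ is $C^4$ up to infinity, then $M$
is totally geodesic.
\end{theorem}

Let us compare these results with the Riemannian theory. The formal expansion
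of minimal submanifolds is due to Graham and Witten \cite{GW}. Theorem
\ref{thm-finite} is the counterpart of results of Lin and Tonegawa, and the use
of $t^p\log t$ as a variable in Theorem \ref{thm-smooth} is due to Han and
Jiang \cite{HJ}. For higher codimension, see \cite{Lin2,MK}. The additional
issue in these two theorems is that \eqref{eq-main} is not a priori uniformly
elliptic. Theorem \ref{thm-null} has no Riemannian counterpart, and we know of
no earlier regularity result at lightlike points of infinity. Theorem
\ref{thm-rigid} fails in $\H^4$, where the logarithm disappears along any
Willmore surface. For spacelike Willmore surfaces in codimension one, refer to
Al\'{\i}as and Palmer \cite{AP}.

The paper is organized as follows. In Section \ref{sec-Setup}, we state the
results of \cite{Ishihara,SST} that we use and derive \eqref{eq-main}. In
Section \ref{sec-Gradient}, we prove a pointwise gradient estimate. In Section
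\ref{sec-Expansion}, we expand solutions at spacelike points and prove Theorems
\ref{thm-finite} and \ref{thm-smooth}. Theorems \ref{thm-null} and
\ref{thm-rigid} are proved in Sections \ref{sec-Null} and \ref{sec-Rigid},
respectively.

\section{The Setup}\label{sec-Setup}

We use the model $\H^{p,q}=\{X\in\R^{p,q+1}:\la X,X\ra=-1\}$. Its boundary at
infinity is the set of null rays, identified with
$\mathbb S^{p-1}\times\mathbb S^q$. An {\it admissible sphere} is the graph of
a $1$-Lipschitz map $\mathbb S^{p-1}\to\mathbb S^q$ which contains no pair of
opposite rays. The Lipschitz condition means that $\la\xi,\xi'\ra\le0$ for any
two points of the graph. We need the following known results.

\begin{theorem}[\cite{SST}]\label{thm-SST}
The map which assigns to a complete maximal $p$-dimensional submanifold $M$ of
$\H^{p,q}$ its asymptotic boundary $\Lambda$ is a homeomorphism onto the space
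of admissible spheres. Here, submanifolds converge smoothly on compact sets and
spheres converge in the Hausdorff sense. Moreover, $M$ lies in the convex hull
of $\Lambda$; that is, a linear function which is nonnegative on $\Lambda$ is
nonnegative on $M$.
\end{theorem}

\begin{theorem}[\cite{Ishihara}]\label{thm-Ishihara}
A complete maximal $p$-dimensional submanifold of $\H^{p,q}$ satisfies
$|\mathrm{II}|^2\le pq$. A complete maximal $p$-dimensional submanifold of
$\R^{p,q}$ is a plane.
\end{theorem}

Since $M$ is maximal,
\begin{equation}\label{eq-linear}
\Delta_Mf=pf\quad\text{for any linear function $f$ on }\R^{p,q+1}.
\end{equation}
Take $\xi\in\Lambda$. The function $-\la\cdot,\xi\ra$ is nonnegative on
$\Lambda$, and hence on $M$. It is not identically zero on $M$, because
$\xi^\perp$ contains no positive definite $p$-plane. Thus, it is positive on
$M$ by the strong maximum principle. By the convex hull property, it is also
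positive at some $\ell\in\Lambda$. Normalize $\la\ell,\xi\ra=-1$ and identify
$\{\ell,\xi\}^\perp$ with $\R^{n,q}$. Then,
\begin{equation}\label{eq-chart}
X=\frac1t\Big(\xi+(x,z)+\frac12\big(|x|^2+t^2-|z|^2\big)\ell\Big)
\end{equation}
defines a half-space chart on $\{\la X,\ell\ra<0\}$ with the origin $\xi$. This
chart contains $M$, by the same argument applied to $\ell$.

The projection $(x,t,z)\mapsto(x,t)$ from $M$ to the hyperbolic half-space does
not decrease lengths. As $M$ is complete, it is a covering and hence a
diffeomorphism. Therefore, $M$ is the graph of a map $u$ with $|Du|<1$, which
extends to a $1$-Lipschitz map on $\{t\ge0\}$. With respect to the flat metric,
the mean curvature vector of the graph is $(0,g^{ij}u_{ij})^\perp$, and
maximality means that it equals $-pt^{-1}\partial_t^\perp$. Since
$\partial_t^\perp=-(0,u_t)^\perp$, we obtain \eqref{eq-main}.

By a {\it motion}, we mean a composition of translations in $(x,z)$, elements
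of $O(n,q)$ acting on $(x,z)$, and dilations of $(x,t,z)$. Motions are
isometries of the chart. By the projection argument, they transform complete
solutions into complete solutions.

If $q=1$, set $W=1-|Du|^2$. Up to a sign, the shape operator of $M$ is
$A=W^{-1/2}(tg^{-1}D^2u-u_tI)$. Hence, for any $v\in\R^p$,
\begin{equation}\label{eq-shape}
t|D^2u(v,v)|\le\big(|u_t|+\sqrt W|A|\big)\big(|v|^2-(Du\cdot v)^2\big),
\qquad |A|\le\sqrt p.
\end{equation}

We will use the following elementary fact several times: if
$|D^{k+1}u|\le Ct^{\alpha-1}$ near a piece of $\{t=0\}$, for some
$\alpha\in(0,1]$, then $u$ is $C^{k,\alpha}$ up to that piece.

\section{Gradient Estimates}\label{sec-Gradient}

In this section, we prove that a complete solution is uniformly spacelike above
a point where the boundary is flat.

\begin{lemma}\label{lem-flat}
Set $E=\{|y|\le4,\ t\ge1/4\}$. There is an $\eta\in(0,1/4)$, depending only on
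$p$ and $q$, such that any complete solution with $|\varphi|\le\eta$ in
$B'_{1/\eta}$ satisfies $\|u\|_{C^2(E)}\le1/4$.
\end{lemma}

\begin{proof}
Consider complete solutions $u_i$ with $\varphi_i\to0$ locally uniformly in
$\R^n$. A subsequence of their asymptotic boundaries converges to the graph of
a $1$-Lipschitz map on $\mathbb S^{p-1}$. This graph contains the closure of
$\{t=0,z=0\}$. That closure is the boundary of the totally geodesic submanifold
$\{z=0\}$, and is itself a graph over $\mathbb S^{p-1}$. Hence, the two graphs
coincide. By Theorem \ref{thm-SST}, $u_i\to0$ smoothly on compact subsets of
$\R^p_+$.
\end{proof}

\begin{lemma}\label{lem-point}
Let $u$ be a complete solution with $|\varphi(x)|\le K|x|^{1+\alpha}$ in
$B_1'$, for some $K>0$ and $\alpha\in(0,1]$. Then,
\begin{align}
\label{eq-point0}
|u(y)|&\le C|y|^{1+\alpha}\quad\text{in }B_{r_0}^+,\\
\label{eq-point1}
t^{m-1}|D^mu(x,t)|&\le C_mt^\alpha\quad\text{for }|x|\le t\le r_0
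\text{ and }m\ge1,
\end{align}
where the positive constants depend only on $p$, $q$, $K$, $\alpha$, and, for
$C_m$, on $m$.
\end{lemma}

\begin{proof}
There is an $r_1\in(0,1)$ such that Lemma \ref{lem-flat} applies to
$u_r=r^{-1}u(r\,\cdot)$, for all $r\le r_1$. On $\{|y|=1\}$, we have
$|u_r|\le1/4$ if $t\ge1/4$, and $|u_r|\le\eta+t\le1/2$ otherwise. Hence,
$|u|\le|y|/2$ in $\bar B_{r_1}^+$.

For a unit vector $e\in\R^q$ and $r\in(0,r_1]$, set
$$F=2Kr^{1+\alpha}+\big(2Kr^{\alpha-1}+r_1^{-1}\big)\big(|y|^2-|u|^2\big)
-e\cdot u.$$
Note $|y|^2-|u|^2\ge3|y|^2/4$ and
$|x|^{1+\alpha}\le r^{1+\alpha}+r^{\alpha-1}|x|^2$. It follows that $F>0$ on
both the flat and the spherical parts of $\partial B_{r_1}^+$. By
\eqref{eq-chart}, $F/t$ is the restriction of a linear function to $M$. By
\eqref{eq-linear}, it has no negative interior minimum. Hence, $F\ge0$ in
$B_{r_1}^+$. The choice $r=|y|$ gives \eqref{eq-point0}.

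Next, let $r\le r_1/4$. By Lemma \ref{lem-flat} and the Schauder estimates, all
derivatives of $u_r$ are bounded on compact subsets of the interior of $E$,
uniformly in $r$. We now view \eqref{eq-main} as a homogeneous linear equation
for each component of $u_r$. Then, these derivatives are bounded by multiples
of $\sup_E|u_r|\le Cr^\alpha$. With $r=t$, this is \eqref{eq-point1}.
\end{proof}

\begin{cor}\label{cor-C1}
Let $u$ be a complete solution with $\varphi\in C^{1,\alpha}(\bar B_2')$ and
$|D\varphi|<1$ in $\bar B_2'$, for some $\alpha\in(0,1]$. Then, for
$|x|\le3/2$, small $t$, and $m\ge2$,
\begin{equation}\label{eq-C1}
|Du(x,t)-(D\varphi(x),0)|\le Ct^\alpha,\qquad
t^{m-1}|D^mu(x,t)|\le C_mt^\alpha.
\end{equation}
\end{cor}

\begin{proof}
Fix $x_0$ with $|x_0|\le3/2$. We translate $(x_0,\varphi(x_0))$ to the origin
and map the tangent plane of $\Lambda$ there to $\{z=0\}$ by some $T$ in a
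fixed compact subset of $O(n,q)$. We mark the new objects by hats. A point
$(\hat x,\hat\varphi(\hat x))$ is within $2|\hat x|$ of the origin. For small
$\hat x$, its preimage is therefore within $C|\hat x|^{1+\alpha}$ of the
tangent plane. Together with $|\hat\varphi|\le|\hat x|$, this gives
$|\hat\varphi|\le K|\hat x|^{1+\alpha}$ in $B_1'$.

The point of $M$ over $(x_0,t)$ is mapped to $(\hat x,t,\hat z)$, with
$(\hat x,\hat z)=T(0,u(x_0,t)-\varphi(x_0))$. This vector is timelike or zero,
so $|\hat x|\le|\hat z|\le Ct$. Then, \eqref{eq-point0} yields
$|\hat x|\le Ct^{1+\alpha}\le t$. We apply \eqref{eq-point1} to $\hat u$ and
transform back.
\end{proof}

\begin{remark}
By \eqref{eq-C1}, $|\mathrm{II}|\le C(t|D^2u|+|u_t|)\le Ct^\alpha$. If all of
$\Lambda$ is spacelike and $C^{1,\alpha}$, then $|\mathrm{II}|\in L^s(M)$ for
$s>(p-1)/\alpha$. In particular, $C^{1,1}$ can replace $C^{3,\alpha}$ in the
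result of \cite{SST} quoted in the introduction.
\end{remark}

\section{Expansions at Spacelike Points}\label{sec-Expansion}

In this section, we approximate $u$ at a spacelike boundary point, say the
origin, by polynomials in $x$, $t$, and $\log t$. Since $u_t(0)=0$, freezing
the coefficients in \eqref{eq-main} gives
$$\cL_0=t(\Delta_0+\partial_t^2)-p\,\partial_t,\qquad
\Delta_0=\sum_{a,b=1}^ng^{ab}(Du(0))\partial_{x_a}\partial_{x_b}.$$
We start with a linear result. Its proof combines Caffarelli's iteration
\cite{Caffarelli} with Weinstein's correspondence principle \cite{Weinstein}.

\begin{lemma}\label{lem-linear}
Let $\gamma>1$ be a noninteger and $w\in C(\bar B_1^+)\cap C^2(B_1^+)$ satisfy
$$|w|\le1,\qquad|w(x,0)|\le|x|^\gamma,\qquad|\cL_0w|\le|y|^{\gamma-1}.$$
Then, there is a polynomial $h$ of degree less than $\gamma$, divisible by
$t^{p+1}$, such that $\cL_0h=0$ and $|w-h|\le C|y|^\gamma$ in $B_1^+$. The
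constant $C$ and the coefficients of $h$ are bounded in terms of $p$, $\gamma$,
and the ellipticity of $\Delta_0$.
\end{lemma}

\begin{proof}
By a linear change of $x$ and a dilation, we may assume that $\Delta_0$ is the
Laplacian. Note $\cL_0t=-p$, and $\cL_0|y-y_0|<0$ for $y_0\in\{t=0\}$. With the
latter barrier, Perron's method solves the Dirichlet problem for $\cL_0v=0$ in
half-balls, for continuous boundary values.

Suppose $v\in C(\bar B_1^+)$ is such a solution and $v=0$ on $\{t=0\}$. Then,
$$V(x,\zeta)=|\zeta|^{-p-1}v(x,|\zeta|),\qquad\zeta\in\R^{p+3},$$
is harmonic for $\zeta\ne0$. It is $o(|\zeta|^{-p-1})$ as $\zeta\to0$, and
$\{\zeta=0\}$ has codimension $p+3$. By a cutoff argument, $V$ is harmonic in
the entire unit ball, and $\|V\|_{L^1}\le C\sup|v|$. Hence, $v=t^{p+1}V$ is
smooth in $\bar B_{1/2}^+$, with derivatives controlled by $\sup|v|$. Its
Taylor polynomials at $0$ are divisible by $t^{p+1}$ and annihilated by
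$\cL_0$.

We now construct polynomials $h_i$ of the required type, with $h_0=0$, such
that $|w-h_i|\le K\theta^{i\gamma}$ in $B^+_{\theta^i}$, for some
$\theta\in(0,1/2)$ and $K\ge1$. Given $h_i$, set $r=\theta^i$ and solve
$$\cL_0v=0\ \text{ in }B_r^+,\qquad v=w-h_i-w(x,0)\ \text{ on }\partial B_r^+.$$
Then, $v=0$ on $\{t=0\}$, and the maximum principle gives
$$|v|\le2Kr^\gamma,\qquad|w-h_i-v|\le r^\gamma+r^{\gamma-1}t\le2r^\gamma.$$
Let $h_{i+1}-h_i$ be the Taylor polynomial of $v$ of degree $[\gamma]$. Then,
$$|w-h_{i+1}|\le\big(2+CK\theta^{[\gamma]+1}\big)r^\gamma
\le K\theta^\gamma r^\gamma\quad\text{in }B^+_{\theta r},$$
if we first choose $\theta$ small and then $K$ large. The coefficients of
degree $d$ in $h_{i+1}-h_i$ are bounded by $C\theta^{i(\gamma-d)}$. Hence,
$h_i$ converges to a polynomial $h$ with the desired properties.
\end{proof}

Next, we describe the approximate solutions. Let $I$ consist of the pairs
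$(j,0)$, with $j\ge0$ even or $j\ge p+1$, and, only if $p$ is odd, the pairs
$(j,l)$, with $l\ge1$ and $j\ge pl+1$. Set $l_0=0$ for even $p$, $l_0=1$ for
odd $p$, and
$$I'=\{(j-1,l):(j,l)\in I,\ j\ge1\}\setminus\{(p,l_0)\}.$$
Denote by $\cP$ and $\cP'$ the spaces of finite sums of monomials
$x^\nu t^j(\log t)^l$, with coefficients in $\R^q$ and with $(j,l)\in I$ and
$(j,l)\in I'$, respectively. The {\it degree} of such a monomial is $|\nu|+j$.

Let $Q\in\cP$ satisfy $DQ(0)=Du(0)$. Then, $D^2Q$ is bounded near $0$, and the
entries of $DQ$ and $tD^2Q$ are polynomials in $x$, $t$, and, for odd $p$,
$t^p\log t$. By the Taylor expansion of $g^{ij}$ at $Du(0)$, $\cN(Q)$ has an
asymptotic expansion in monomials. If it has no terms of degree less than $d$,
then
\begin{equation}\label{eq-residual}
t^m|D^m\cN(Q)|\le C|y|^\mu\quad\text{for any }\mu<d\text{ and }m\ge0.
\end{equation}
If $Q_d\in\cP$ consists of terms of degree $d\ge2$, then
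\begin{equation}\label{eq-update}
\cN(Q+Q_d)=\cN(Q)+\cL_0Q_d+\text{terms of degree at least }d.
\end{equation}

\begin{lemma}\label{lem-formal}
{\rm(i)} For $Q$ as above, all terms in the expansion of $\cN(Q)$ belong to
$\cP'$.

{\rm(ii)} Let $d\ge2$, $F\in\cP'$ consist of terms of degree $d-1$, and
$\varphi_d(x)$ be a homogeneous polynomial of degree $d$. Then, there is a
$Q_d\in\cP$, consisting of terms of degree $d$, with $\cL_0Q_d=F$ and
$Q_d(x,0)=\varphi_d(x)$.
\end{lemma}

\begin{proof}
(i) Every term in $\cN(Q)$ satisfies $j\ge pl$, with $l=0$ for even $p$. Hence,
those with $j\ge p+1$ are in $\cP'$. Write $Q=Q'+Q''$, where $Q'$ collects the
terms with $j\le p$. Then, $Q'$ is even in $t$, and so $\cN(Q')$ is odd in $t$.
All terms of $Q_t$ have $j\ge1$, and the coefficient of $tQ_{tt}$ in $\cN(Q)$
equals $1$ when $Q_t=0$. Therefore,
$$\cN(Q)=\cN(Q')+tQ''_{tt}-pQ''_t+\text{terms with }j\ge p+1.$$
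The operator $t\partial_t^2-p\partial_t$ maps $t^{p+1}$ to $0$ and
$t^{p+1}\log t$ to $(p+1)t^p$. Thus, the terms of $\cN(Q)$ with $j\le p$ have
odd $j$ and $l=0$. These are in $\cP'$.

(ii) Since $\cL_0\varphi_d=t\Delta_0\varphi_d\in\cP'$, we may assume
$\varphi_d=0$. We have
\begin{align*}
\cL_0\big(x^\nu t^j(\log t)^l\big)
&=x^\nu t^{j-1}\big\{j(j-1-p)(\log t)^l+l(2j-1-p)(\log t)^{l-1}\\
&\qquad+l(l-1)(\log t)^{l-2}\big\}+(\Delta_0x^\nu)t^{j+1}(\log t)^l.
\end{align*}
Consider $x^\nu t^{j-1}(\log t)^l$, with $(j-1,l)\in I'$. If $j\ne p+1$, we
produce it from a multiple of $x^\nu t^j(\log t)^l$. If $j=p+1$, then $p$ is
odd and $l=0$, and we use $x^\nu t^{p+1}\log t$. In both cases, the errors are
in $\cP'$ and have either a smaller $|\nu|$, or the same $\nu$ and a smaller
$l$. An induction finishes the proof.
\end{proof}

We now prove the main result of this section.

\begin{theorem}\label{thm-expansion}
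Let $u$ be a complete solution with $\varphi\in C^{k,\alpha}(\bar B_2')$ and
$|D\varphi|<1$ in $\bar B_2'$, for some $k\ge1$ and $\alpha\in(0,1)$. Then, for
any $x_0\in B_1'$, there is a $Q_{x_0}\in\cP$ of degree at most $k$ such that
$w(x,t)=u(x_0+x,t)-Q_{x_0}(x,t)$ satisfies, with $\gamma=k+\alpha$,
\begin{equation}\label{eq-S}
|w|\le C|y|^\gamma,\qquad t^{m-1}|D^mw|\le C_m|y|^{\gamma-1}
\quad\text{in }B_r^+,\text{ for }m\ge1.
\end{equation}
The constants $r$, $C$, $C_m$, and a bound for the coefficients of $Q_{x_0}$
are independent of $x_0$.
\end{theorem}

\begin{proof}
We take $x_0=0$; all estimates below are uniform in $x_0$. By Corollary
\ref{cor-C1}, \eqref{eq-S} holds for $\gamma=1+\alpha$ and
$Q=\varphi(0)+D\varphi(0)x$. Assume that it holds for a noninteger
$\gamma\in[1+\alpha,k+\alpha)$ and some $Q\in\cP$ of degree less than $\gamma$.
We prove the same for any noninteger $\gamma'$ with
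$\gamma<\gamma'\le\min\{\gamma+\alpha,k+\alpha\}$, in a smaller half-ball.
Finitely many such steps yield the theorem. Subtracting $\cN(Q)$ from
$\cN(u)=0$, we get
\begin{equation}\label{eq-w}
\cL w:=tg^{ij}(Du)w_{ij}-pw_t
=-\cN(Q)-\big(g^{ij}(Du)-g^{ij}(DQ)\big)tQ_{ij}.
\end{equation}

{\it Step 1. The correction of $Q$.} By \eqref{eq-S} and \eqref{eq-w},
$\cN(Q)=O(|y|^{\gamma-1})$, so its expansion has no terms of degree less than
$\gamma-1$. Also, $Q(x,0)$ is a Taylor polynomial of $\varphi$. The interval
$(\gamma,\gamma')$ contains at most one integer $d$. If it contains one, we add
to $Q$ the map $Q_d$ from Lemma \ref{lem-formal}, where $-F$ is the part of
$\cN(Q)$ of degree $d-1$ and $\varphi_d$ is the Taylor term of $\varphi$ of
degree $d$. This preserves \eqref{eq-S}. In either case, by
\eqref{eq-residual} and \eqref{eq-update}, we now have
\begin{equation}\label{eq-better}
t^m|D^m\cN(Q)|\le C_m|y|^{\gamma'-1},\qquad
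|w(x,0)|+|x||D_xw(x,0)|\le C|x|^{\gamma'}.
\end{equation}

{\it Step 2. The decay of $w$.} By Corollary \ref{cor-C1},
$|Du-Du(0)|\le C|y|^\alpha$. With \eqref{eq-S}--\eqref{eq-better}, we obtain
$$|\cL_0w|\le C\big(|y|^{\gamma'-1}+|y|^\gamma+|y|^{\alpha+\gamma-1}\big)
\le C|y|^{\gamma'-1}.$$
Lemma \ref{lem-linear}, applied to each component, gives an $h\in\cP$ with
$\cL_0h=0$ and $|w-h|\le C|y|^{\gamma'}$. Since $w=O(|y|^\gamma)$, either $h=0$
or $h$ is homogeneous of degree $d$. We add $h$ to $Q$. Then, \eqref{eq-S} and
\eqref{eq-better} still hold, and $|w|\le C|y|^{\gamma'}$.

{\it Step 3. The derivatives of $w$.} Fix a point $(x_*,t_*)$ near $0$, and set
$r=|(x_*,t_*)|$ and $y_*=(x_*,0)$. In $y_*+B_{2r}^+$, we have
$|\cL w|\le Cr^{\gamma'-1}$ and $|w|\le Cr^{\gamma'}$, and $w(\cdot,0)$ has a
Lipschitz constant at most $Cr^{\gamma'-1}$. Note $\cL|y-y_*|\le C$ and
$\cL t=-p$. We compare each component of $\pm(w-w(y_*))$ with
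$C_1r^{\gamma'-1}(|y-y_*|+C_2t)$, for large $C_1$ and $C_2$, and get
$$|w(y)-w(y_*)|\le Cr^{\gamma'-1}|y-y_*|.$$
Next, write the last term in \eqref{eq-w} as a linear expression in $Dw$, and
rescale the ball of radius $t_*/2$ about $(x_*,t_*)$ to the unit ball. Then,
\eqref{eq-w} becomes a linear system with a uniformly elliptic scalar principal
part. By \eqref{eq-C1}, its coefficients are bounded together with their
derivatives. The interior estimates for $w-w(y_*)$ and \eqref{eq-better} imply
$t_*^{m-1}|D^mw(x_*,t_*)|\le C_mr^{\gamma'-1}$. This is \eqref{eq-S} for
$\gamma'$.
\end{proof}

By translations and dilations, Theorem \ref{thm-expansion} applies near any
point of $B_R'$ in Theorems \ref{thm-finite} and \ref{thm-smooth}.

\begin{proof}[Proof of Theorem \ref{thm-finite}]
If $p$ is even or $k\le p$, then $Q_{x_0}$ is a polynomial of degree at most
$k$. By \eqref{eq-S} at $y=(0,t)$, we have
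$|D^{k+1}u(x_0,t)|\le Ct^{\alpha-1}$. Hence, $u$ is $C^{k,\alpha}$ up to
$B_R'$. The remaining assertions follow from \eqref{eq-C1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
We apply \eqref{eq-S} at $y=(0,t)$, for every $k$. For each multi-index $\nu$,
we obtain an expansion
$$\partial_x^\nu u(x,t)\sim\sum_{(j,l)\in I}c^\nu_{j,l}(x)t^j(\log t)^l
\quad\text{as }t\to0.$$
It is locally uniform in $x$, has locally bounded coefficients, and can be
differentiated in $t$. Order the functions $t^j(\log t)^l$ by decreasing size,
and set $c_{j,l}=c^0_{j,l}$. We claim that $c_{j,l}$ is smooth and
$\partial_x^\nu c_{j,l}=c^\nu_{j,l}$. Suppose this holds for the terms
preceding $(j,l)$. Subtract these terms from $u$ and divide by
$t^j(\log t)^l$. The derivative $\partial_x^\nu$ of the quotient converges to
$c^\nu_{j,l}$ locally uniformly as $t\to0$, for every $\nu$. The claim follows.

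We now sum the series as in \cite{HJ}. By Borel's lemma, there is a smooth
$U(x,t,s)$ with the Taylor series $\sum c_{j,l}(x)t^{j-pl}s^l$ at $t=s=0$. The
difference $u-U(x,t,t^p\log t)$ and all its derivatives vanish to infinite
order at $t=0$. Hence, it is smooth up to $t=0$ and can be absorbed into $U$.

Finally, suppose some $c_{j,l}$ with $l\ge1$ is not identically zero. Take the
smallest such $j$ and then the largest $l$. As in the proof of Lemma
\ref{lem-formal}, the coefficient of $t^{j-1}(\log t)^l$ in $\cN(u)$ is
$j(j-1-p)c_{j,l}$. Hence, $(j,l)=(p+1,1)$. Thus, if $c_{p+1,1}\equiv0$, there
are no logarithmic terms and $u$ is smooth. If $c_{p+1,1}\not\equiv0$, then
$\partial_t^{p+1}u$ is unbounded near some point of $B_R'$.
\end{proof}

\section{Regularity at Lightlike Points}\label{sec-Null}

In this section, we prove Theorem \ref{thm-null}. Each boundary point has a
critical height $\tau$, which tends to zero as the point becomes lightlike.
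Below this height, a Lorentz transformation reduces the problem to Lemma
\ref{lem-point}. Above it, we integrate \eqref{eq-shape} along an almost
lightlike line.

\begin{proof}[Proof of Theorem \ref{thm-null}(i)]
Set $\gamma=k+\alpha\in(1,3]$, so that $\beta=(\gamma-1)/(\gamma+1)$. We may
assume $\varphi\in C^{k,\alpha}(\bar B_2')$. It suffices to prove, uniformly
for $x_0\in B_1'$ and small $t$,
\begin{equation}\label{eq-goal}
|Du(x_0,t)-(D\varphi(x_0),0)|+t|D^2u(x_0,t)|\le Ct^\beta.
\end{equation}
By a translation and a rotation, we assume $x_0=0$, $\varphi(0)=0$, and
$D\varphi(0)=ae_1$, with $a\in[0,1]$. Write $x=(x_1,x'')$ and set
$$\varepsilon=\sqrt{1-a^2},\qquad\rho=\varepsilon^{2/(\gamma-1)},\qquad
\tau=\varepsilon\rho.$$
Then, $\varepsilon=\tau^\beta$, $\rho=\tau^{1-\beta}$, and
$\varepsilon\tau=\rho^\gamma$.

{\it Step 1. The boundary value.} We claim, for $|x|\le1$,
\begin{equation}\label{eq-aniso}
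|\varphi(x)-ax_1|\le
\begin{cases}
C\big(|x_1|^\gamma+|x''|^\gamma\big)&\text{if }\gamma\le2,\\
C\big(\rho^{\gamma-2}x_1^2+|x_1|^\gamma+|x''|^2\big)&\text{if }\gamma>2.
\end{cases}
\end{equation}
The first case is Taylor's formula. The second follows from Taylor's formula
once we have $|D\partial_1\varphi(0)|\le C\rho^{\gamma-2}$. This bound is
trivial if $a\le1/2$. Otherwise, consider $f=1-|D\varphi|^2$, which is
nonnegative and $C^{1,\gamma-2}$. For $s\in(0,1]$, we have
$$0\le\varepsilon^2-s|Df(0)|+Cs^{\gamma-1}.$$
Take $s=\rho$, or let $s\to0$ if $\varepsilon=0$. The bound follows, since
$Df(0)=-2aD\partial_1\varphi(0)$.

{\it Step 2. Small heights.} We prove \eqref{eq-goal} for $0<t\le r_*\tau$,
where $r_*$ is a small uniform constant. Here, $\varepsilon>0$. Consider the
motion
$$\hat x_1=\frac{x_1-az}{\varepsilon\tau},\qquad
\hat z=\frac{z-ax_1}{\varepsilon\tau},\qquad
\hat x''=\frac{x''}\tau,\qquad\hat t=\frac t\tau.$$
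Then, $x_1=\rho(\hat x_1+a\hat z)$. On the boundary, $|\hat z|\le|\hat x|$, and
hence $|x_1|\le2\rho|\hat x|$ and $|x''|\le\tau|\hat x|$. We divide
\eqref{eq-aniso} by $\rho^\gamma$ and use $\tau\le\rho$ and
$\tau^2\le\rho^\gamma$. For $|\hat x|\le1/4$, we get
$$|\hat\varphi(\hat x)|\le C|\hat x|^{\min\{\gamma,2\}}
\le C|\hat x|^{1+\beta}.$$
The last bound extends to $B_1'$, as $\hat\varphi$ is $1$-Lipschitz. Thus,
Lemma \ref{lem-point} applies to $\hat u$, with the exponent $\beta$ and with
uniform constants.

The curve $t\mapsto(0,t,u(0,t))$ is mapped to a curve which starts at the
origin and satisfies $\hat x=(-a\hat z,0)$. As long as $|\hat y|\le2r_*$,
\eqref{eq-point0} gives $|\hat x|\le|\hat z|\le|\hat y|/2$, and hence
$|\hat x|\le\hat t$. By continuity, this holds for all $\hat t\le r_*$. By
\eqref{eq-point1}, we have $|D\hat u|+|A|\le C\hat t^\beta\le1/2$ along this
curve. Note that $|A|$ is invariant under motions. Differentiating
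$\hat z=\hat u(\hat y)$, we find
$$u_1-a=\frac{\varepsilon^2\hat u_1}{1+a\hat u_1},\qquad
u_i=\frac{\varepsilon\hat u_i}{1+a\hat u_1}\ \ (2\le i\le p),\qquad
W=\frac{\varepsilon^2(1-|D\hat u|^2)}{(1+a\hat u_1)^2}.$$
By these identities and \eqref{eq-shape}, the left-hand side of
\eqref{eq-goal} is at most $C\varepsilon\hat t^\beta=Ct^\beta$.

{\it Step 3. Large heights.} Fix a small $t>0$ with $t\ge r_*\tau$, and set
$\lambda=t^{1-\beta}$. Then,
$$\varepsilon\le Ct^\beta,\qquad\rho\le C\lambda,\qquad
\lambda^\gamma=t^2/\lambda=t^{1+\beta}.$$
Set $V_0(s)=s-\varphi(se_1)$ and $V(s)=s-u(se_1,t)$. By \eqref{eq-aniso} and
$1-a\le\varepsilon^2$, we have $|V_0|\le Ct^{1+\beta}$ on
$[-2\lambda,2\lambda]$. Since $u$ is $1$-Lipschitz and
$\sqrt{\lambda^2+t^2}\le\lambda+t^2/\lambda$,
$$V_0(s-\lambda)-t^2/\lambda\le V(s)\le V_0(s+\lambda)+t^2/\lambda.$$
Hence,
\begin{equation}\label{eq-V}
|V|\le Ct^{1+\beta}\quad\text{on }[-\lambda,\lambda].
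\end{equation}
Next, set $\kappa=V'=1-u_1>0$. As $|Du|<1$, each of the quantities $1-u_1^2$,
$u_t^2$, $W$, and $|Du-(e_1,0)|^2$ is at most $2\kappa$. By \eqref{eq-shape}
with $v=(e_1,0)$, we obtain $t|\kappa'|\le C\kappa^{3/2}$, and hence
$$\kappa(s)^{-1/2}\le\kappa(0)^{-1/2}+C|s|/t.$$
Therefore, $\kappa\ge c\,\kappa(0)$ on $[0,s_0]$, where
$s_0=t\kappa(0)^{-1/2}$. If $\kappa(0)\ge t^{2\beta}$, then $s_0\le\lambda$,
and \eqref{eq-V} yields
$$c\,t\kappa(0)^{1/2}\le V(s_0)-V(0)\le Ct^{1+\beta}.$$
In all cases, $\kappa(0)\le Ct^{2\beta}$. Thus,
$|Du-(e_1,0)|+\sqrt W\le Ct^\beta$ at $(0,t)$. With $1-a\le Ct^{2\beta}$ and
\eqref{eq-shape}, we conclude \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-null}(ii) and (iii)]
For (ii), let $q=1$ and $\gamma=k+\alpha$, and define $\Sigma\subset\R^{n,q}$
by
$$x_1+z_1=s,\qquad x_1-z_1=s|s|^{\gamma-1},\qquad
s\in\R,\ x''\in\R^{n-1}.$$
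For (iii), take $\gamma=3$ and add the equations $z_2=s^2/2$ and $z_i=0$ for
$i\ge3$. In both cases, $\Sigma$ is the graph of a map $\varphi(x_1)$ which is
locally $C^{k,\alpha}$, and real analytic if $\gamma=3$. It is spacelike for
$s\ne0$. All chords of $\Sigma$ are spacelike. This is clear in (ii), and in
(iii) it follows from
$$(s-s')(s^3-s'^3)-\tfrac14(s^2-s'^2)^2
=(s-s')^2\big(s^2+ss'+s'^2-\tfrac14(s+s')^2\big)>0$$
for $s\ne s'$. At infinity of $\Sigma$, $|x|^2-|z|^2$ grows faster than
$|(x,z)|$. By \eqref{eq-chart}, $\Lambda=\Sigma\cup\{\ell\}$ is a topological
sphere, and $\la\xi,\xi'\ra<0$ for any two distinct points of $\Lambda$. Hence,
$\Lambda$ projects injectively to $\mathbb S^{p-1}$, and surjectively by the
invariance of domain. It is therefore an admissible sphere.

Let $M$ be the complete maximal submanifold bounded by $\Lambda$. Since
$\ell\in\Lambda$, $M$ is the graph of a complete solution $u$ with the boundary
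value $\varphi$. For $\lambda>0$, let $T_\lambda$ be the motion which
multiplies $x_1+z_1$ by $\lambda$, $x_1-z_1$ by $\lambda^\gamma$, and all other
coordinates, including $t$, by $\lambda^{(\gamma+1)/2}$. It preserves
$\Lambda$, and hence $M$ by the uniqueness in Theorem \ref{thm-SST}.

Consider (ii). If $u_t\equiv0$, then $u=\varphi(x_1)$, and \eqref{eq-main}
forces $\varphi$ to be affine, which is false. Take a point $X\in M$ where
$u_t\ne0$. Since $|u_1|<1$, we can write $M$ locally as $x_1-z=h(s,x'',t)$,
with $s=x_1+z$. Then, $h_s>0$ and $u_t=-h_t/(1+h_s)$. At $T_\lambda X$, we have
$$u_t=-\frac{\lambda^{(\gamma-1)/2}h_t(X)}{1+\lambda^{\gamma-1}h_s(X)},\qquad
t=\lambda^{(\gamma+1)/2}t(X).$$
As $\lambda\to0$, these points tend to the origin, and $|u_t|\ge ct^\beta$
there. By (i), $u_t=0$ on $\{t=0\}$. Hence, $u$ is not $C^{1,\beta'}$ near the
origin, for any $\beta'>\beta$.

Consider (iii), and denote by $u^{(1)},\dots,u^{(q)}$ the components of $u$.
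The reflection $(x_1,z_1)\mapsto(-x_1,-z_1)$ preserves $M$, so
$u^{(1)}(0,t)=0$. The invariance under $T_\lambda$ then gives
$u^{(2)}(0,t)=ct$, for some constant $c$. The linear function $z_2/t$ on
$\R^{p,q+1}$ is nonnegative on the rays in $\Lambda$ and is not identically
zero there. By Theorem \ref{thm-SST}, \eqref{eq-linear}, and the strong maximum
principle, it is positive on $M$. Thus, $c>0$. On the other hand, Theorem
\ref{thm-finite} gives $u_t(x,0)=0$ for $x_1\ne0$. Hence, $u_t$ has no
continuous extension to the origin.
\end{proof}

\section{Rigidity in Dimension Three}\label{sec-Rigid}

In this section, we prove Theorem \ref{thm-rigid}. Step 1 recovers the relation
between the logarithmic term and the Willmore equation, which is known in the
hyperbolic space; see \cite{GW,HJ}. Step 2 uses the sign of the normal bundle.

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Choose a chart with $\ell\in\Lambda$. If $\la\xi,\ell\ra=0$ for another point
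$\xi\in\Lambda$, then the $1$-Lipschitz map defining $\Lambda$ is isometric
along a geodesic segment, and $\Lambda$ is not spacelike. Hence,
$\Sigma=\Lambda\setminus\{\ell\}$ is the entire graph of $\varphi$ in
$\R^{2,q}$. Denote by $h$ its induced metric, by $B$ its second fundamental
form, by $H$ the trace of $B$, and by $\mathring B$ the trace-free part of $B$.

{\it Step 1. The equation for $\Sigma$.} Since $u$ is $C^4$, we have
$c_{4,1}=0$. By Theorem \ref{thm-smooth} and its proof, $u$ is smooth and
$u=\varphi+c_{2,0}t^2+O(t^4)$. We write the slices $\{t=\text{const}\}$ of $M$
locally as normal graphs over $\Sigma$, in the form
$$Y=Y_0+t^2v+O(t^4)\in\R^{2,q}.$$
The metric $G=dt^2+\la dY,dY\ra$ satisfies
$$G_{ab}=h_{ab}-2t^2\la v,B_{ab}\ra+O(t^4),\quad G_{at}=O(t^3),\quad
G_{tt}=1+4t^2\la v,v\ra+O(t^4).$$
As $M$ is critical for $\int t^{-3}\sqrt{\det G}$, we have
$$\partial_t\big(t^{-3}\sqrt{\det G}\,G^{ti}Y_i\big)
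+t^{-3}\partial_a\big(\sqrt{\det G}\,G^{ai}Y_i\big)=0.$$
The coefficient of $t^{-3}$ gives $v=H/4$. The first term is the derivative of
a Laurent expansion, and so does not contribute to the coefficient of $t^{-1}$.
This coefficient gives
$$\Delta_hv+\nabla_a\big(S^{ab}\partial_bY_0\big)=0,\qquad
S^{ab}=2\la v,B^{ab}\ra+\big(2\la v,v\ra-\la v,H\ra\big)h^{ab}.$$
The normal part of $\Delta_hv$ is $\Delta^\perp v-\la v,B^{ab}\ra B_{ab}$.
Taking normal parts and substituting $v=H/4$, we obtain
\begin{equation}\label{eq-Willmore}
\Delta^\perp H+\la H,\mathring B^{ab}\ra\mathring B_{ab}=0.
\end{equation}

{\it Step 2. The maximum principle.} The normal bundle of $\Sigma$ is negative
definite. With $|H|^2=-\la H,H\ra$, \eqref{eq-Willmore} implies
$$\tfrac12\Delta_h|H|^2=|\nabla^\perp H|^2+|\la H,\mathring B\ra|^2\ge0.$$
Near infinity, $\Sigma$ is the image of a smooth spacelike surface through the
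origin under the inversion $Y\mapsto2Y/\la Y,Y\ra$. Hence, as $\lambda\to0$,
$\lambda\Sigma$ converges to a spacelike plane, smoothly on compact sets away
from the origin. It follows that $\Sigma$ is complete and that $|H|\to0$ at
infinity. By the maximum principle, $H\equiv0$. By Theorem \ref{thm-Ishihara},
$\Sigma$ is a spacelike plane. Then, $\Lambda$ bounds the totally geodesic
submanifold $\Sigma\times\{t>0\}$, which equals $M$ by Theorem \ref{thm-SST}.
\end{proof}

\end{document}
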